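\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\Del}{\mathbb{D}}
\newcommand{\bk}{\backslash}
\newcommand{\pa}{\partial}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tS}{\widetilde{\mathcal{S}}}

\begin{document}

\title[The optimal lower bound of the Ricci curvature]{The optimal lower bound of the Weil--Petersson Ricci curvature on the thick part of the moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{Teo}, Teo bounded the Weil--Petersson Ricci curvature of $\mathcal{M}_g$ from below in terms of the injectivity radius $r$ alone. We find the best possible such bound, exactly and in closed form, for every $r$ below an absolute constant. The extremal geometry is the hyperbolic cylinder. For large $r$, we prove that every Ricci curvature equals $-\frac{13}{12\pi}+O(e^{-3r})$, that the exponent $3$ is sharp, and that the cylinder is no longer extremal.
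\end{abstract}

\section{Introduction}
The curvature of the Weil--Petersson (WP) metric on the moduli space $\mathcal{M}_g$ of compact Riemann surfaces of genus $g\geq2$ has a long history. Ahlfors \cite{Ahlfors} found that the Ricci curvature is negative, and Tromba \cite{Tromba} and Wolpert \cite{Wolpert1} proved the same for all sectional curvatures. These curvatures are unbounded near the boundary of $\mathcal{M}_g$ \cite{Schumacher}. A lower bound must therefore involve the systole $\sys(X)$, the length of a shortest closed geodesic of the hyperbolic surface $X$, which is twice its injectivity radius.

Huang \cite{Huang} proved that on the thick part $\{\sys\geq\ell\}$ the sectional curvature has a lower bound independent of $g$. Teo \cite{Teo} extended this to the Ricci curvature. In other words, the number
\[
\kappa(\ell)=\sup\bigl\{-\Ric(\nu)\,:\,g\geq2,\ X\in\mathcal{M}_g,\ \sys(X)\geq\ell,\ \nu\in T_X\mathcal M_g,\ \Vert\nu\Vert=1\bigr\}
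\]
is finite. Teo's estimate is
\begin{equation}\label{teo}
\kappa(\ell)\leq\frac{3}{2\pi}\bigl(1-\cosh^{-6}(\ell/4)\bigr)^{-1}.
\end{equation}
The right side has order $\ell^{-2}$ for small $\ell$ and tends to $\frac3{2\pi}$ for large $\ell$. Bridgeman and Wu \cite{BW} obtained $\kappa(\ell)\leq4/\ell$ for $\ell\leq2\operatorname{arcsinh}1$. This is the right order, by Wolpert's expansion of the curvature along the gradient of a short geodesic length \cite{Wolpert3}. Wu \cite{Wu} recently gave a bound which depends on the direction. For further estimates uniform in $g$, see \cite{WW}, and for the average scalar curvature, see \cite{ST}.

In this article we compute $\kappa$. We prove that there is an absolute constant $\ell_0>0$ such that $\kappa(\ell)=R(\ell)$ for all $\ell\leq\ell_0$, where
\begin{equation}\label{R}
R(\ell)=\frac1{2\pi\ell}+\frac1\pi\coth\frac\ell2-\frac{\ell}{4\pi\sinh^2(\ell/2)}+\frac{4\pi^3}{\ell^3}\sum_{n=1}^\infty\frac{n^2}{\sinh^2(2\pi^2n/\ell)}
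\end{equation}
(Theorem \ref{main}). In particular, $\kappa(\ell)=\frac3{2\pi\ell}+\frac{\ell}{4\pi}-\frac{\ell^3}{144\pi}+\cdots$. The supremum is never attained. It is approached by surfaces converging to the hyperbolic cylinder with core length $\ell$.

It is natural to ask whether $\kappa=R$ for all $\ell$. The answer is no. We show that every unit vector at a surface of systole at least $\ell\geq1$ has Ricci curvature $-\frac{13}{12\pi}+O(e^{-3\ell/2})$, and that for large $\ell$
\[
C^{-1}\ell^{-3}e^{-3\ell/2}\leq\kappa(\ell)-\frac{13}{12\pi}\leq Ce^{-3\ell/2}
\]
(Theorem \ref{large}), whereas $R(\ell)-\frac{13}{12\pi}$ has order $\ell e^{-2\ell}$. The limit $-\frac{13}{12\pi}$ is the Einstein constant of the universal Teichm\"uller space, found by Takhtajan and Teo \cite{TT}. We do not compute a numerical value of $\ell_0$, and we do not determine $\kappa(\ell)$ exactly for $\ell>\ell_0$.

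We start from the local index theorem, which expresses the Ricci form through the Selberg zeta value $Z(2)$. This relation has been used for curvature estimates by Fedosova, Rowlett and Zhang \cite{FRZ}. We combine it with Wolf's formula for the Hessian of geodesic length \cite{Wolf}. Splitting off the zeroth Fourier mode along a geodesic, and estimating sums over distant lifts, are techniques of Wolpert \cite{Wolpert2,Wolpert3}; see also \cite{BW,Wu}. The new point is that the remaining modes, which enter with a favorable sign, outweigh \emph{all} the error terms.

The article is arranged as follows. Section 2 contains the curvature formula and some hyperbolic geometry. Section 3 treats small injectivity radius, and Section 4 treats large injectivity radius.

\section{Background}
Let $X=\Gamma\bk\Del$ be a compact hyperbolic surface with area element $dA=\rho\,d^2z$. Tangent vectors at $X$ are harmonic Beltrami differentials $\nu=\rho^{-1}\bar q$, and $\Vert\nu\Vert^2=\int_X|\nu|^2dA$. As in \cite{Teo}, $\Ric(\nu)=-\pa_\nu\bar\pa_\nu\log\det(g_{\alpha\bar\beta})$, where $g_{\alpha\bar\beta}$ is the WP metric. We regard $\nu$ also as the function $\nu(z)\bar\xi/\xi$ of a unit tangent vector $\xi$ at $z$. Integrals of $\nu$ along geodesics are taken in this sense, and they do not depend on the orientation. The symbols $C$, $\lesssim$, $\asymp$ involve absolute constants unless a subscript shows otherwise.

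For a geodesic line $a\subset\Del$, let $V_r(a)$ be its $r$-neighborhood and put $\tau_a=\cosh^{-2}d(\cdot,a)$. If $u>0$, $|\nabla\log u|\lesssim1$, and $f$ is $1$, $|\nu|$ or $|\nu|^2$, the mean value inequality on unit discs gives
\begin{equation}\label{thicken}
\int_afu\,ds\lesssim\int_{V_1(a)}fu\,dA .
\end{equation}
The same holds modulo a translation along $a$. We call this replacement of points by unit discs \emph{thickening}. Put $k_p(x,y)=e^{-pd(x,y)}$. Then
\begin{equation}\label{conv}
\tau_a^{p/2}\asymp\int_ak_p(\cdot,y)\,ds(y)\quad(p=2,\tfrac94),\qquad k_2*k_{9/4}\lesssim k_2,\qquad k_2*k_2\lesssim(1+d)k_2 .
\end{equation}
The first estimate follows from the hyperbolic Pythagorean theorem. For the others, let $d(x,y)=t$. On the circle of radius $r$ about $y$ we have $\cosh d(x,\cdot)\geq\cosh t\,(\cosh r-\sinh r|\cos\theta|)$. So the mean of $k_2(x,\cdot)$ on this circle is $\lesssim e^{r-2t}$, and by symmetry also $\lesssim e^{t-2r}$. Now integrate in $r$.

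The letters $\alpha,\beta,\gamma$ will denote unoriented primitive closed geodesics of $X$. Their lifts $a,b,c$ to $\Del$ are called \emph{axes}. If $c$ lifts $\gamma$, we write $L_c=L_\gamma$ for the length of $\gamma$, $\Gamma_c$ for the stabilizer of $c$, and $A_\gamma=\Gamma_c\bk\Del$. Let $\omega_c$ be the harmonic Beltrami differential which is invariant under all translations along $c$ and equals $1$ on vectors tangent to $c$. Then $|\omega_c|=\tau_c$. If $\sigma$ is the hyperbolic sine of the signed distance to $c$, then $dA=ds\,d\sigma$ and $\tau_c=(1+\sigma^2)^{-1}$. Put
\[
p_\gamma=p_\gamma(\nu)=\int_\gamma\nu\,ds,\qquad m_\gamma=p_\gamma/L_\gamma,\qquad\nu^\gamma=\nu-m_\gamma\omega_c .
\]
Thus $m_\gamma\omega_c$ is the zeroth Fourier mode of $\nu$ on the cylinder $A_\gamma$. Let $\Theta_\gamma=\sum\omega_c$, summed over the lifts of $\gamma$. Unfolding gives $\langle\nu,\Theta_\gamma\rangle=\frac\pi2p_\gamma(\nu)$.

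Any two lines are exchanged by an isometry, so $\int_a\tau_c^k\,ds=\int_c\tau_a^k\,ds$. We write $I(a,c)$ for this integral when $k=1$. For a lift $a$ of $\alpha$, put $I_{\alpha\gamma}=\sum I(a,c)$, where $c\neq a$ runs over the lifts of $\gamma$ modulo $\Gamma_a$. Then
\begin{equation}\label{gram}
I_{\alpha\gamma}=I_{\gamma\alpha},\qquad|p_\gamma(\Theta_\alpha)-\delta_{\alpha\gamma}L_\alpha|\leq I_{\alpha\gamma}.
\end{equation}

Let $G=2(2-\Delta)^{-1}$, where $\Delta\leq0$ is the Laplacian of $X$. By \cite[Theorem 1.1 and \S3]{Wolf}, $dL_\gamma(\nu)=\operatorname{Re}p_\gamma$ and
\[
\Hess L_\gamma(\nu,\nu)=\int_\gamma G(|\nu|^2)\,ds+\int_\gamma\operatorname{Im}\nu\,(1-\pa_s^2)^{-1}\operatorname{Im}\nu\,ds .
\]
The WP metric is K\"ahler, so we get $\pa_\nu\bar\pa_\nu L_\gamma$ by adding the values at $\nu$ and $i\nu$ and dividing by $4$. After unfolding the first integral, the result is
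\[
H_\gamma(\nu):=\frac12\int_{A_\gamma}|\nu|^2u\,dA+\frac14\int_\gamma\bar\nu\,(1-\pa_s^2)^{-1}\nu\,ds,\qquad u=\frac2\pi\bigl(1-|\sigma|\operatorname{arccot}|\sigma|\bigr).
\]
Here $u\asymp\tau_c$ is the bounded solution of $(2-\Delta)u=2\delta_c$. The form $H_\gamma$ makes sense for every bounded harmonic Beltrami differential on $A_\gamma$, and distinct Fourier modes are orthogonal for it. Since $\int u\tau_c^2\,d\sigma=\frac12$, we obtain, using \eqref{thicken},
\begin{equation}\label{H}
H_\gamma(\nu)=\frac{|p_\gamma|^2}{2L_\gamma}+H_\gamma(\nu^\gamma),\qquad H_\gamma(\mu)\asymp\int_{A_\gamma}|\mu|^2\tau_c\,dA .
\end{equation}

Now set $R_\infty=\frac{13}{12\pi}$ and
\[
F(L)=-2\sum_{n\geq2}\log(1-e^{-nL}),\quad w=-F',\quad\lambda=\frac{(LF)''}{2\pi},\quad v=\frac{\pi\lambda}{2L}.
\]
For $\Xi(L)=-\sum_{n\geq1}\log(1-e^{-nL})$, the transformation law of Dedekind's eta function reads $\Xi(L)=\frac{\pi^2}{6L}+\frac12\log\frac L{2\pi}-\frac L{24}+\Xi(4\pi^2/L)$. Hence
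\[
LF=\frac{\pi^2}3+L\log\frac L{2\pi}-\frac{13}{12}L^2+2L\log\Bigl(2\sinh\frac L2\Bigr)+2L\,\Xi\Bigl(\frac{4\pi^2}L\Bigr).
\]
Differentiating twice, we find that $R_\infty+\lambda$ is the function $R$ of \eqref{R}. In particular, for small $L$ the function $\lambda$ is decreasing and $\frac1{3L}\leq\lambda(L)\leq\frac1L$. We also have $F''\geq2w>0$ and $|v|\lesssim w$. Moreover, $w\asymp L^{-2}$ for $L\leq1$, and $w\asymp F''\asymp e^{-2L}$ for $L\geq1$. We abbreviate $w_\gamma=w(L_\gamma)$ and $v_\gamma=v(L_\gamma)$.

\begin{lemma}\label{formula}
For every $X$ and $\nu$,
\[
-\Ric(\nu)-R_\infty\Vert\nu\Vert^2=\sum_\gamma\Bigl(\tfrac14F''(L_\gamma)|p_\gamma|^2-w_\gamma H_\gamma(\nu)\Bigr)=\sum_\gamma\Bigl(v_\gamma|p_\gamma|^2-w_\gamma H_\gamma(\nu^\gamma)\Bigr).
\]
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the Gram matrix of a local holomorphic frame of quadratic differentials, so that $\Ric=\pa\bar\pa\log\det\mathcal N$. The determinant of the Laplacian on quadratic differentials is a constant multiple of $Z(2)$ \cite{DP,Sarnak}. The local index theorem \cite{ZT} (see also \cite[\S1]{MT}) thus states that
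\[
\pa_\nu\bar\pa_\nu\log\bigl(\det\mathcal N/Z(2)\bigr)=-R_\infty\Vert\nu\Vert^2 .
\]
Each $\gamma$ has two orientations, so $-\log Z(2)=\sum_\gamma F(L_\gamma)$. The first and second derivatives of $L_\gamma$ are locally uniformly $O(L_\gamma)$, so we may differentiate term by term. This gives the first equality. The second follows from \eqref{H}.
\end{proof}

By the collar lemma \cite[Chapter 4]{Buser}, the neighborhoods $V_{1+\log(1/L_c)}(c)$ of the axes with $L_c\leq1$ are pairwise disjoint. We say that an axis \emph{joins} $z$ and $z'$ if it meets the unit discs about both points.

\begin{lemma}\label{count}
\noindent A. The number of axes with $L_c\leq1$ which meet a disc of radius $r$ is $\lesssim e^r$.

\noindent B. Let $t=d(z,z')$. Consider the axes joining $z$ and $z'$ with $L_c>1$ and $L_c\geq2t-4$. For $T\geq0$, at most $Ce^{3T/2}$ of them have $L_c\leq t+T$. Consequently, summing over all of them, $\sum e^{-2L_c}\lesssim e^{-5t/2}$ and $\sum L_ce^{-2L_c}\lesssim1$.
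\end{lemma}
\begin{proof}
A follows by comparing areas. For B, suppose that $c$ is such an axis with $L_c\leq t+T$, so that $t\leq T+4$. Choose $x,x'\in c$ within distance $1$ of $z,z'$, and let $h$ be the generator of $\Gamma_c$ which moves $x$ toward $x'$. Then $h$ determines $c$, and $d(hz,z')\leq T+6$. The segments $[x,x']$ and $[x',hx]$ have length at most $T+6$, and together they cover the closed geodesic. This geodesic is not contained in the collar of a geodesic of length less than $1$, so it has a point where $\inj\geq\frac12$. That point is within distance $T/2+4$ of $z$ or $z'$ in $X$. Since $\log\sinh\inj$ is $1$-Lipschitz, one of $z,z'$ has $\inj\gtrsim e^{-T/2}$.

By the thick--thin decomposition, a unit disc contains $\lesssim1+1/\inj(y)$ points of an orbit $\Gamma y$. A disc of radius $T+6$ is covered by $\lesssim e^T$ unit discs. Hence there are $\lesssim e^{3T/2}$ elements $h$ with $d(hz,z')=d(z,h^{-1}z')\leq T+6$. The last assertions follow by summing over $T\geq\max(0,t-4)$.
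\end{proof}

\section{The optimal lower bound for small injectivity radius}
Let $K\geq2$ be a constant to be chosen later. In the next four lemmas, $\ell$ is sufficiently small in terms of $K$, and $\sys(X)\geq\ell$. Let $\cS$ be the set of geodesics of length at most $K\ell$, and let $\tS$ be the set of their lifts. Fix $\nu$ and put
\begin{gather*}
\psi=\nu-\sum_{\alpha\in\cS}m_\alpha\Theta_\alpha,\qquad D_\alpha=\sum_\gamma w_\gamma I_{\alpha\gamma},\qquad D=\sum_{\alpha\in\cS}|m_\alpha|^2D_\alpha,\\
P=\sum_{\gamma\notin\cS}w_\gamma|p_\gamma|^2,\qquad E=\sum_\gamma w_\gamma H_\gamma(\nu^\gamma).
\end{gather*}
The number $D_\alpha\in(0,\infty)$ measures how far $X$, seen from $\alpha$, is from being a cylinder. We will bound each error term by a small multiple of $D$, and then recover $D$ from $E$. Since $w_\beta\asymp_K\ell^{-2}$ on $\cS$,
\begin{equation}\label{short}
\sum_{\beta\in\cS}I_{\alpha\beta}\lesssim_K\ell^2D_\alpha .
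\end{equation}

\begin{lemma}\label{bessel}
$\sum_{\alpha\in\cS}v_\alpha|p_\alpha|^2\leq\lambda(\ell)\bigl(\Vert\nu\Vert^2-\Vert\psi\Vert^2\bigr)+C_K\ell D$.
\end{lemma}
\begin{proof}
Expanding $\Vert\psi\Vert^2$ and using \eqref{gram} and \eqref{short}, we get
\[
\Vert\psi\Vert^2+\frac\pi2\sum_{\alpha\in\cS}L_\alpha|m_\alpha|^2\leq\Vert\nu\Vert^2+\frac\pi2\sum_{\alpha,\beta\in\cS}|m_\alpha||m_\beta|I_{\alpha\beta}\leq\Vert\nu\Vert^2+C_K\ell^2D .
\]
Now use $v_\alpha|p_\alpha|^2=\lambda(L_\alpha)\frac\pi2L_\alpha|m_\alpha|^2$ and $\lambda(L_\alpha)\leq\lambda(\ell)\leq1/\ell$.
\end{proof}

The next lemma says that, on average, the other geodesics stay far from the short ones.

\begin{lemma}\label{key}
For $\alpha\in\cS$,
\[
\sum_{\gamma\notin\cS}w_\gamma I_{\alpha\gamma}\sum_{\beta\in\cS}I_{\beta\gamma}\lesssim_K\ell^{1/6}D_\alpha .
\]
\end{lemma}
\begin{proof}
Fix a lift $a$ of $\alpha$ and put $M=\frac16\log(1/\ell)$. The left side equals
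\[
\sum_cw(L_c)\sum_{b\in\tS}\ \iint\limits_{z,z'\in c,\ t\leq L_c/2}\tau_a(z)\tau_b(z')\,ds(z)\,ds(z'),\qquad t=d(z,z'),
\]
where $c$ runs over the axes not in $\tS$, modulo $\Gamma_a$. Note that $\sum_cw(L_c)I(a,c)\leq D_\alpha$. We cover the range of summation and integration by four cases.

\emph{Case 1: $d(z',b)>t+M$.} By A of Lemma \ref{count}, the sum of $\tau_b(z')$ over these $b$ is $\lesssim e^{-t-M}$. Integrating in $z'$ and then in $z$ gives a contribution $\lesssim e^{-M}D_\alpha$.

\emph{Case 2: $b=a$, and $z$ or $z'$ lies outside $V_M(a)$.} Along $c$, the function $\sigma$ associated with $a$ satisfies $\sigma''=\sigma$. So $c\setminus V_M(a)$ has at most two components, and on each of them $|\sigma(s)|\geq\sinh M\cosh(s-s_0)$ for some $s_0$. Hence $\int_{c\setminus V_M(a)}\tau_a\,ds\lesssim e^{-2M}$, and the contribution is $\lesssim e^{-2M}D_\alpha$.

In the remaining cases $d(z',b)\leq t+M$. If $L_c\leq1$, this would give $d(c,b)\leq M+\frac12$, while the collar lemma gives $d(c,b)\geq\log(1/(K\ell))$. So $L_c>1$ and $w(L_c)\asymp e^{-2L_c}$.

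\emph{Case 3: $b\neq a$ and $d(z',b)\leq t+M$.} Here $\tau_b(z')\leq e^{(t+M)/4}\tau_b(z')^{9/8}$. We are summing over pairs $(c,b)$ modulo $\Gamma_a$, so we may instead take $b$ modulo $\Gamma_a$ and let $c$ be arbitrary. Thicken both integrals. Then $c$ joins $z$ and $z'$, and $L_c\geq2t-4$. Summing over $c$ by B of Lemma \ref{count}, we bound the contribution by a constant times
\[
e^{M/4}\sum_{b\in\Gamma_a\bk\tS,\ b\neq a}\ \iint_{\Del\times\Del}\tau_a(z)\,k_{9/4}(z,z')\,\tau_b(z')^{9/8}\,dA\,dA .
\]
By \eqref{conv}, the double integral is $\lesssim\int_a\int_bk_2*k_{9/4}*k_{9/4}\lesssim I(a,b)$. By \eqref{short}, the contribution is $\lesssim_Ke^{M/4}\ell^2D_\alpha$.

\emph{Case 4: $b=a$ and $z,z'\in V_M(a)$.} For one of the two generators $h$ of $\Gamma_c$ we have $e^{-2L_c}=k_2(z,z')k_2(z',hz)$. Also $h\notin\Gamma_a$. Use $\tau_a\leq1$, thicken, and sum over $c$. The contribution is at most a constant times
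\[
\int_{\Gamma_a\bk V_{M+1}(a)}\int_{V_{M+1}(a)}k_2(z,z')\sum_{h\in\Gamma\setminus\Gamma_a}k_2(z',hz)\,dA(z')\,dA(z).
\]
Let $J\subset a$ be a segment of length $L_\alpha\leq1$, and let $y\in J$. Both $z$ and $z'$ are within distance $M+2$ of $\Gamma_ay$. So the inner sum is
\[
\lesssim e^{4M}\sum_{h\notin\Gamma_a}k_2(y,hy)\asymp e^{4M}L_\alpha^{-2}\sum_{h\notin\Gamma_a}\int_J\int_{hJ}k_2\asymp e^{4M}L_\alpha^{-2}I_{\alpha\alpha}\lesssim e^{4M}D_\alpha .
\]
The kernel $k_2$ is integrable, and $\Gamma_a\bk V_{M+1}(a)$ has area $\lesssim L_\alpha e^M$. So the contribution is $\lesssim_Ke^{5M}\ell D_\alpha$.

By the choice of $M$, all four contributions are $\lesssim_K\ell^{1/6}D_\alpha$.
\end{proof}

\begin{lemma}\label{long}
$P\leq C(K\ell)^{-1}\Vert\psi\Vert^2+C_K\ell^{1/6}D$.
\end{lemma}
\begin{proof}
For $\gamma\notin\cS$, \eqref{gram} and the Cauchy--Schwarz inequality give
\[
|p_\gamma(\nu)|^2\leq2L_\gamma\int_\gamma|\psi|^2ds+2\sum_{\alpha\in\cS}|m_\alpha|^2I_{\alpha\gamma}\sum_{\beta\in\cS}I_{\beta\gamma}.
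\]
Multiply by $w_\gamma$ and sum. Lemma \ref{key} bounds the second term. By thickening, the first is $\lesssim\int_X|\psi(z)|^2\sum_cL_cw(L_c)\,dA$, where $c\notin\tS$ runs over the axes meeting the unit disc about a lift of $z$. By Lemma \ref{count}, those with $L_c\leq1$ contribute $\lesssim(K\ell)^{-1}$ to this sum, and the others contribute $\lesssim1$.
\end{proof}

\begin{lemma}\label{deficit}
$D\leq C(E+P)$, with $C$ independent of $K$.
\end{lemma}
\begin{proof}
Let $c$ be a lift of any $\gamma$. The sets $V_1(b)$ with $b\in\tS\setminus\{c\}$ are disjoint, and $\Gamma_c$ permutes them freely. Summing over these $b$ modulo $\Gamma_c$, we get from \eqref{H} and \eqref{thicken}
\[
CH_\gamma(\nu^\gamma)\geq\sum_b\int_b|\nu-m_\gamma\omega_c|^2\tau_c\,ds\geq\frac12\sum_b\int_b|\nu|^2\tau_c\,ds-|m_\gamma|^2J_\gamma,
\]
where
\[
J_\gamma=\sum_b\int_b\tau_c^3\,ds=\int_{\Gamma_c\bk c}\ \sum_{b\in\tS\setminus\{c\}}\tau_b^3\,ds .
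\]
Suppose that $b$ lifts $\beta$. On each segment of $b$ of length $L_\beta\leq1$, the mean of $\nu$ is $m_\beta$, and $\tau_c$ varies by a factor of at most $e^2$. Thus $\int_b|\nu|^2\tau_c\,ds\gtrsim|m_\beta|^2I(b,c)$. Multiplying by $w_\gamma$ and summing over $\gamma$, we obtain
\[
D\lesssim E+\sum_\gamma w_\gamma|m_\gamma|^2J_\gamma .
\]

If $\gamma\in\cS$, then $\tau_b\lesssim_K\ell^2$ on $c$ by the collar lemma, so $w_\gamma J_\gamma\lesssim_K\ell^4D_\gamma$ by \eqref{short}. These terms are absorbed by the left side. Now let $\gamma\notin\cS$. By A of Lemma \ref{count}, $\sum\tau_b^3\lesssim1$ on $c$. If $L_\gamma\leq1$, then every $b$ is at distance at least $\log(1/L_\gamma)$ from $c$, and the same lemma gives $\sum\tau_b^3\lesssim L_\gamma^5$. In either case $J_\gamma\lesssim L_\gamma^2$, so these terms add up to at most $CP$.
\end{proof}

To show that our bounds are sharp, we approximate open surfaces by compact ones.

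\begin{lemma}\label{approx}
Let $\Gamma_0$ be a cyclic hyperbolic group or a Fuchsian Schottky group, whose nontrivial elements have translation length at least $\ell>0$. Then there are compact surfaces $X_n=\Gamma_n\bk\Del$ with $\sys(X_n)\geq\ell$, $\Gamma_1\supset\Gamma_2\supset\cdots$ and $\bigcap_{n\geq1}\Gamma_n=\Gamma_0$.
\end{lemma}
\begin{proof}
The group $\Gamma_0$ lies in the group $\Pi$ of a compact surface: double the convex core or, in the cyclic case, take a surface with a geodesic of the given length. Finitely many nontrivial conjugacy classes of $\Pi$ have length less than $\ell$, and none of them meets $\Gamma_0$. By \cite[Theorem C]{RZ}, an element of a surface group which is not conjugate into a given finitely generated subgroup keeps this property in some finite quotient. Hence a subgroup $\Gamma_1\supset\Gamma_0$ of finite index in $\Pi$ misses all these classes. By \cite{Scott}, a finitely generated subgroup of a surface group is an intersection of subgroups of finite index. This provides the remaining $\Gamma_n$.
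\end{proof}

For $h\in\Gamma_1\setminus\{1\}$, write $c(h)$ for its axis and $L_h$ for its translation length. The function
\[
W=\sum_{h\in\Gamma_1\setminus\{1\}}w(L_h)\tau_{c(h)}
\]
is $\Gamma_1$-invariant, and its integral over $X_1$ is $2\pi\sum_\gamma\sum_{k\geq1}L_\gamma w(kL_\gamma)<\infty$. Since $|\nabla\log\tau_c|\leq2$, it follows that $W$ is bounded.

\begin{theorem}\label{main}
There is an absolute constant $\ell_0>0$ with the following property. If $\ell\leq\ell_0$ and $X$ is a compact hyperbolic surface of any genus with $\sys(X)\geq\ell$, then
\[
\Ric(\nu)>-R(\ell)\Vert\nu\Vert^2\qquad\text{for all }\nu\neq0 .
\]
On the other hand, $\kappa(\ell)\geq R(\ell)$ for every $\ell>0$. Hence $\kappa(\ell)=R(\ell)$ for $\ell\leq\ell_0$.
\end{theorem}
\begin{proof}
By Lemmas \ref{formula} and \ref{bessel} and the bound $|v|\lesssim w$,
\[
-\Ric(\nu)\leq R(\ell)\Vert\nu\Vert^2-\lambda(\ell)\Vert\psi\Vert^2+C_K\ell D+CP-E .
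\]
Lemmas \ref{deficit} and \ref{long} then give, with an absolute constant $C_1\geq1$,
\[
-\Ric(\nu)\leq R(\ell)\Vert\nu\Vert^2-\Bigl(\frac1{3\ell}-\frac{C_1}{K\ell}\Bigr)\Vert\psi\Vert^2-\Bigl(\frac1{C_1}-C_K\ell^{1/6}\Bigr)D .
\]
Take $K=4C_1$, and then take $\ell_0$ small. Both brackets are positive. If $D=0$, then $m_\alpha=0$ for all $\alpha\in\cS$, so $\psi=\nu\neq0$. This proves the strict inequality.

Now let $\ell>0$ be arbitrary. Apply Lemma \ref{approx} to the group $\Gamma_0$ generated by a translation of length $\ell$ along a line $a$. On $X_n$, this line covers a primitive geodesic $\alpha$ of length $\ell$. Let $\nu_n$ be the differential $\Theta_\alpha$ of $X_n$. Its series is a subseries of that of $\nu_1$, which converges absolutely and boundedly. So the $\nu_n$ are uniformly bounded and converge pointwise to $\omega_a$. Therefore
\[
p_\alpha(\nu_n)\to\ell,\qquad\Vert\nu_n\Vert^2=\frac\pi2p_\alpha(\nu_n)\to\frac{\pi\ell}2,\qquad H_\alpha(\nu_n^\alpha)\to0 .
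\]
By \eqref{H} and unfolding,
\[
\sum_{\gamma\neq\alpha}w_\gamma H_\gamma(\nu_n)\lesssim\Vert\nu_n\Vert_\infty\int_{\Gamma_0\bk\Del}\tau_a\sum_{h\in\Gamma_n\setminus\Gamma_0}w(L_h)\tau_{c(h)}\,dA .
\]
This tends to $0$, since the integrand is dominated by $\tau_aW$. Apply Lemma \ref{formula}, using the second form of the summand for $\alpha$ and the first form for $\gamma\neq\alpha$. As $F''>0$, we get
\[
\liminf_{n\to\infty}\frac{-\Ric(\nu_n)}{\Vert\nu_n\Vert^2}\geq R_\infty+\frac{v(\ell)\ell^2}{\pi\ell/2}=R(\ell).\qedhere
\]
\end{proof}

The Ricci curvature is a sum of sectional curvatures, all of which are negative. So for $\ell\leq\ell_0$, in the normalization of \cite{Teo}, the sectional curvatures on $\{\sys\geq\ell\}$ also exceed $-R(\ell)$, and the scalar curvature exceeds $-(3g-3)R(\ell)$. We claim optimality only for the Ricci curvature.

\section{Bounds of the Ricci curvature for large injectivity radius}
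We first show that the WP metric is nearly Einstein at surfaces of large systole.

\begin{proposition}\label{einstein}
If $\sys(X)\geq\ell\geq1$, then $\bigl|\Ric(\nu)+R_\infty\Vert\nu\Vert^2\bigr|\lesssim e^{-3\ell/2}\Vert\nu\Vert^2$.
\end{proposition}
\begin{proof}
By \eqref{teo}, we may assume that $\ell$ is large. Let $t=d(z,z')\leq\ell/2+2$ and $k\geq\ell$. Consider the axes joining $z$ and $z'$ with $k\leq L_c\leq k+1$, and choose generators $h$ as in the proof of Lemma \ref{count}. The points $hz$ are $\ell$-separated, and their distances from $z'$ are within $5$ of $k-t$. By the law of cosines, any two of them subtend an angle $\gtrsim e^{\ell/2-k+t}$ at $z'$. Since $k-t-\ell/2\geq-2$, there are $\lesssim e^{k-t-\ell/2}$ such axes. Summing over all axes joining $z$ and $z'$, we get
\begin{equation}\label{sparse}
\sum e^{-2L_c}\lesssim e^{-3\ell/2-t},\qquad\sum L_ce^{-2L_c}\lesssim\ell e^{-3\ell/2-t}.
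\end{equation}
We have $\tau_c(z)\lesssim\int_{V_1(c)}k_2(z,\cdot)\,dA$. So the case $t=0$ gives $\sum_cw(L_c)\tau_c\lesssim e^{-3\ell/2}$ everywhere, where now $c$ runs over all axes. By \eqref{H}, $\sum_\gamma w_\gamma H_\gamma(\nu)\lesssim e^{-3\ell/2}\Vert\nu\Vert^2$.

In view of Lemma \ref{formula}, it remains to prove the same bound for $\sum_\gamma e^{-2L_\gamma}|p_\gamma|^2$. The Cauchy--Schwarz inequality alone would lose a factor $\ell$, so we use cancellation along geodesics. Let $\phi_s$ be the geodesic flow. The mean value property of $q$ on circles gives
\[
\int_{T^1X}\nu(\phi_s\xi)\overline{\nu(\xi)}\,d\xi=2\pi\cosh^{-4}(s/2)\Vert\nu\Vert^2 .
\]
Hence $\int_{T^1X}\bigl|\int_0^t\nu(\phi_s\xi)\,ds\bigr|^2d\xi\lesssim t\Vert\nu\Vert^2$. Put $T=\ell/2$, and let $\Phi_\nu(z,z')$ be the integral of $\nu$ along the segment $[z,z']$. In polar coordinates we obtain
\begin{equation}\label{variance}
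\iint_{\Gamma\bk\{|d(z,z')-T|\leq2\}}|\Phi_\nu|^2\,dA\,dA\lesssim Te^T\Vert\nu\Vert^2 .
\end{equation}

Parametrize a lift $c$ of $\gamma$ by arc length. Let $Y_\nu(s)$ be the mean of $\Phi_\nu(z,z')$ as $z$ and $z'$ range over the unit discs about $c(s)$ and $c(s+T)$. The integral $\int_0^{L_\gamma}Y_\nu\,ds$ does not change when $\nu$ is averaged over the translations along $c$, and this average is $m_\gamma\omega_c$. So the integral equals $p_\gamma Y_{\omega_c}(0)$. Each segment $[z,z']$ has length $T+O(1)$, and at time $r$ its tangent vector is within $O(e^{-r}+e^{r-T})$ of a vector tangent to $c$. Thus $Y_{\omega_c}(0)=T+O(1)$, and
\[
|p_\gamma|^2\lesssim T^{-2}L_\gamma\int_0^{L_\gamma}|Y_\nu|^2\,ds .
\]
Bound $|Y_\nu|^2$ by the mean of $|\Phi_\nu|^2$, multiply by $e^{-2L_\gamma}$, and sum over $\gamma$. Given $c$, $z$ and $z'$, the admissible values of $s$ have measure at most $2$. So \eqref{sparse} and \eqref{variance} give
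\[
\sum_\gamma e^{-2L_\gamma}|p_\gamma|^2\lesssim T^{-2}\cdot\ell e^{-3\ell/2-T}\cdot Te^T\Vert\nu\Vert^2\lesssim e^{-3\ell/2}\Vert\nu\Vert^2 .\qedhere
\]
\end{proof}

To see that the exponent is sharp, we need many nearly parallel systoles passing through one disc. We produce them by the deletion method of Erd\H os \cite{Erdos}. Write $|h|=d(0,h0)$.

\begin{lemma}\label{schottky}
Let $U_+$ and $U_-$ be short arcs of the unit circle about $1$ and $-1$. For all large $\ell$, there are $N\geq\frac13\ell^{-3}e^{\ell/2}$ translations $h_1,\dots,h_N$ of length $\ell$, with attracting fixed points $x_i\in U_+$ and repelling fixed points $y_i\in U_-$, such that:

\noindent A. They freely generate a Schottky group $\Gamma_0$, and $\sum|h|e^{-|h|}\lesssim Ne^{-\ell}/\ell$, the sum being over the reduced words with at least two letters.

\noindent B. Every nontrivial element of $\Gamma_0$ has translation length at least $\ell$.
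\end{lemma}
\begin{proof}
The constants in this proof may depend on $U_\pm$. Put $\delta=\ell e^{-\ell/2}$ and $\varphi(\theta)=16e^{-\ell}\theta^{-2}$, so that $\varphi(\theta)\leq16/\ell^2$ for $\theta\geq\delta$. Suppose that the $x_i$ are $\delta$-separated, and likewise the $y_i$. For a letter $s=h_i^{\pm1}$, let $s^+$ and $s^-$ be its attracting and repelling fixed points, and let $B_s$ be the Euclidean disc of radius $\delta/4$ about $s^+$. These discs are disjoint. From
\[
\frac{s\zeta-s^+}{s\zeta-s^-}=e^{-\ell}\frac{\zeta-s^+}{\zeta-s^-}
\]
we see that $s$ maps $\overline\Del\setminus B_{s^{-1}}$ into $B_s$, and that $|s'(\zeta)|\leq4e^{-\ell}|\zeta-s^-|^{-2}$ on $\overline\Del$. So the $h_i$ freely generate a Schottky group.

Let $h=s_1\cdots s_n$ be a reduced word, and put $\theta_j=|s_j^--s_{j+1}^+|$, with $s_{n+1}=s_1$. The chain rule, applied at $0$ and at the attracting fixed point of $h$, gives
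\[
e^{-|h|}\leq4e^{-\ell}\prod_{j<n}\varphi(\theta_j),\qquad e^{-L_h}\leq\prod_{j\leq n}\varphi(\theta_j),
\]
the second when $h$ is cyclically reduced. By separation, the sum of $\varphi(\theta_j)$ over all choices of $s_{j+1}\neq s_j^{-1}$ is $\lesssim\ell^{-2}$. Also $|h|\lesssim n\ell$. The sum in A is therefore $\lesssim Ne^{-\ell}\sum_{n\geq2}n\ell(C/\ell^2)^{n-1}$, which proves A.

For B, let $h$ be cyclically reduced with $n\geq2$. If two cyclically consecutive letters have exponents of the same sign, then some $\theta_j\geq1$, so $e^{-L_h}\leq256e^{-\ell}/\ell^2\leq e^{-\ell}$. Otherwise, consecutive letters have different indices, and the $\theta_j$ are alternately of the types $|x_i-x_{i'}|$ and $|y_i-y_{i'}|$. Following the indices until the first repetition, we find a cycle of $k\geq2$ distinct indices. Its edges carry $k$ consecutive numbers $\theta_j\geq\delta$. Call such a cycle \emph{bad} if $\prod\varphi(\theta_j)>e^{-\ell}$, the product being over its edges. The omitted factors are less than $1$, so B holds if there is no bad cycle.

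Choose $N_0=\lfloor\ell^{-3}e^{\ell/2}\rfloor$ points $(x_i,y_i)$ independently and uniformly in $U_+\times U_-$. The expected number of pairs violating $\delta$-separation is $\lesssim N_0^2\delta\leq N_0/\ell^2$. Put $\eta=\frac12+\frac1\ell$. For fixed $x_i$ and random $x_{i'}$, with $\theta=|x_i-x_{i'}|$,
\[
\mathbb E\bigl[\varphi(\theta)^\eta\mathbf 1_{\theta\geq\delta}\bigr]\lesssim e^{-\eta\ell}\int_{e^{-\ell/2}}^\infty\theta^{-2\eta}\,d\theta=\frac\ell2e^{-\ell/2},
\]
and likewise for the $y_i$. In a cycle as above, the edges of each type form a forest, so we can integrate out one vertex at a time. By Markov's inequality, a given cycle of length $k$ is bad with probability at most $e^{\eta\ell}(C\ell e^{-\ell/2})^k$. There are at most $2N_0^k$ such cycles. The expected number of bad cycles is thus $\lesssim e^{\ell/2}\sum_{k\geq2}(C/\ell^2)^k\lesssim N_0/\ell$. For some outcome, we can therefore delete one index from every violating pair and every bad cycle, and keep at least $N_0/2$ indices.
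\end{proof}

\begin{theorem}\label{large}
For all sufficiently large $\ell$,
\[
\ell^{-3}e^{-3\ell/2}\lesssim\kappa(\ell)-\frac{13}{12\pi}\lesssim e^{-3\ell/2}.
\]
In particular, $\kappa(\ell)>R(\ell)$ for all large $\ell$.
\end{theorem}
\begin{proof}
The upper bound follows from Proposition \ref{einstein}. For the lower bound, start with the harmonic Beltrami differential $(1-|z|^2)^2$. Its modulus is $\asymp k_2(0,\cdot)$, and its integral along the real diameter is $8/3$. Let $f$ be the integral, over $s\in[-T,T]$, of its translate by $s$ along this diameter. Here $T\geq1$ is a constant to be chosen. Then
\[
\Vert f\Vert_\infty\lesssim1,\qquad\int_\Del|f|\,dA\lesssim T,\qquad|f|\lesssim_Tk_2(0,\cdot),
\]
and the integral of $f$ along the diameter is $16T/3$. Choose $U_\pm$ so short that $|\int_cf\,ds|\geq5T$ for every line $c$ from $U_-$ to $U_+$. Let $\ell$ be large in terms of $T$. Take $\Gamma_0$ from Lemma \ref{schottky} and $\Gamma_n$ from Lemma \ref{approx}, and put $\nu=\sum_{h\in\Gamma_n}h^*f$. An orbit of $\Gamma_n$ is $\ell$-separated, so at most one of its points is at distance less than $\ell/2$ from $0$. Hence
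\[
\Vert\nu\Vert_\infty\leq\Vert f\Vert_\infty+C_Te^{-\ell/2}\lesssim1,\qquad\Vert\nu\Vert^2\leq\Vert\nu\Vert_\infty\int_\Del|f|\,dA\lesssim T .
\]

For a line $c$ at distance $r$ from $0$, put $\epsilon(c)=\int_\Del|f|\tau_c\,dA$. Then $\epsilon(c)\lesssim T$. By \eqref{thicken} and \eqref{conv}, we also have $\int_c|f|\,ds\lesssim\epsilon(c)\lesssim_T(1+r)e^{-2r}$. If $c=c(h)$ with $h\in\Gamma_0$, then $|h|=L_h+2r+O(1)$ and $L_h\geq\ell$. Therefore
\[
w(L_h)\epsilon(c(h))\lesssim_Te^{-\ell}|h|e^{-|h|}.
\]
The series $\sum_{h\in\Gamma_1\setminus\{1\}}w(L_h)\epsilon(c(h))=\int_\Del|f|W\,dA$ converges, so its part over $\Gamma_n\setminus\Gamma_0$ tends to $0$. By A of Lemma \ref{schottky}, we can thus fix $n$ so large that
\begin{equation}\label{rest}
\sum_cw(L_c)\epsilon(c)\lesssim_TNw(\ell)/\ell ,
\end{equation}
where $c$ runs over the axes of $\Gamma_n$ other than the $c_i=c(h_i)$. Adding the terms of the $c_i$ and unfolding, we get
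\[
\sum_\gamma w_\gamma H_\gamma(\nu)\lesssim\Vert\nu\Vert_\infty\sum_{\text{all }c}w(L_c)\epsilon(c)\lesssim TNw(\ell),
\]
with an absolute constant.

The $c_i$ cover distinct primitive geodesics $\gamma_i$ of $X_n$, of length $\ell$. Indeed, if $hc_i=c_j$, we can multiply $h$ by a power of $h_i$ to get $|h|\leq\ell/2+O(1)<\ell$, and then $h=1$. Now $p_{\gamma_i}(\nu)$ is the sum of $\int_cf\,ds$ over the lifts $c$ of $\gamma_i$. By \eqref{rest},
\[
\sum_i|p_{\gamma_i}|\geq5TN-C_TN/\ell\geq4TN ,
\]
so $\sum_i|p_{\gamma_i}|^2\geq16T^2N$. Since $F''\geq2w$, Lemma \ref{formula} gives
\[
-\Ric(\nu)-R_\infty\Vert\nu\Vert^2\geq(8T^2-CT)Nw(\ell).
\]
Take for $T$ a large absolute constant and divide by $\Vert\nu\Vert^2\lesssim T$. We get $\kappa(\ell)-R_\infty\gtrsim Ne^{-2\ell}\gtrsim\ell^{-3}e^{-3\ell/2}$. The last assertion holds because $R(\ell)-R_\infty=\lambda(\ell)\lesssim\ell e^{-2\ell}$.
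\end{proof}

Taking the trace in Proposition \ref{einstein}, we see that the scalar curvature at a surface of injectivity radius $r\geq\frac12$ equals $-\frac{13}{4\pi}(g-1)\bigl(1+O(e^{-3r})\bigr)$. We do not know whether the factor $\ell^{-3}$ in Theorem \ref{large} can be removed.

\end{document}
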